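\documentclass[aps,prd,a4paper,nofootinbib,11pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{The largest amplification of gravitational waves by a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horizonless compact objects are believed to escape the ergoregion instability, whatever their spin, if they absorb about 60\% of the incident gravitational radiation. This estimate rests on numerical and asymptotic calculations of super-radiance in selected modes. In this note, I prove that for every subextremal spin, frequency and multipole, the amplification factor of gravitational waves off a Kerr black hole is smaller than $Z_*=\cosh^2(\pi\delta_*)/\sinh^2(2\pi)\approx1.377$, where $\delta_*$ is fixed by a single spheroidal eigenvalue. I also prove that no smaller constant will do. The main tool is an exact identity relating the amplification to a monodromy exponent. In the usual mirror model of a horizonless object, the critical absorption is therefore exactly $Z_*/(1+Z_*)\approx57.9\%$.
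\end{abstract}
\maketitle

\section{Introduction}
Gravitational wave (GW) observations~\cite{ligo} allow one to ask whether black hole (BH) candidates really possess a horizon. A reflective surface in its place would produce echoes after the ringdown~\cite{echoes}, and would make spinning objects unstable~\cite{friedman}, with observable consequences for the stochastic GW background~\cite{background}. As reviewed by Barausse~\cite{review}, the resulting constraints are evaded if the object is dissipative enough, and an absorption of about 60\% is expected to suffice at any spin~\cite{maggio}.

That figure, however, presupposes that no GW gains more than about 138\% in energy when it scatters off a Kerr BH. The value 138\% goes back to the asymptotic analysis of extremal BHs near the super-radiant threshold by Starobinsky and Churilov~\cite{SC}, and to the numerical integrations of Teukolsky and Press~\cite{TP}. It has been reproduced many times~\cite{BCP,CLM,KMP}, but to my knowledge it has never been shown to bound all spins, frequencies and multipoles. Rigorous bounds exist for scalar fields~\cite{BNV,DRSR} and for GWs~\cite{TdC,SRTdC}, but the latter hold either in compact frequency ranges or at fixed subextremal spin, and do not give the optimal constant.

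Here I close this gap. Let $Z$ be the ratio of the reflected to the incident energy flux, minus one, for a BH of mass $M$ and angular momentum $aM$ (with $G=c=1$). I will show that for all $0\le a<M$, all real frequencies $\omega\ne0$ and all multipoles $l\ge2$, $|m|\le l$,
\begin{equation}\label{main}
Z<Z_*\equiv\frac{\cosh^2\pi\delta_*}{\sinh^22\pi}\,,\qquad
\sup Z=Z_*\,,\qquad \delta_*^2\equiv\frac{27}{4}-E_*\,.
\end{equation}
Here $E_*$ is the $l=m=2$ spheroidal eigenvalue at $a\omega=1$, as defined below, and $1.3769<Z_*<1.3774$.

After setting up the scattering problem (Sec.~\ref{scatt}), I map it into tunneling through a real barrier (Sec.~\ref{dual}) and relate $Z$ exactly to the barrier's monodromy (Sec.~\ref{mono}). I then bound $Z$ at low frequencies (Sec.~\ref{low}) and at high frequencies (Sec.~\ref{high}), show that the bound is saturated in the extremal limit (Sec.~\ref{ext}), and return to horizonless objects (Sec.~\ref{post}). No numerical integration is used, and all the arithmetic can be checked by hand.

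\section{The scattering}\label{scatt}
Let us set $M=1$ and, using the symmetry $(\omega,m)\to(-\omega,-m)$, take $\omega>0$. The radial Teukolsky equation of spin weight $-2$ is~\cite{teuk}
\begin{equation}\label{teuk}
\Delta R''-\Delta'R'+\left[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\lambda\right]R=0\,,
\end{equation}
with $\Delta=r^2-2r+a^2$ and $K=(r^2+a^2)\omega-am$. It is convenient to define
\begin{gather}
\epsilon=2\omega\,,\quad \kappa=\sqrt{1-a^2}\,,\quad z=a\omega\,,\quad p=\kappa\omega\,,\quad \Lambda=\lambda+2\,,\nonumber\\
j=ma-\epsilon\,,\quad \tau=-j/\kappa\,,\quad \sigma=\epsilon+\tau\,,\quad g=\epsilon j=-2p\tau=2mz-\epsilon^2\,.
\end{gather}
The scattering solution behaves as $B_{\rm tr}\Delta^2e^{-i(\omega-m\Omega_H)r_*}$ at the horizon, and as $B_{\rm inc}r^{-1}e^{-i\omega r_*}+B_{\rm ref}r^3e^{i\omega r_*}$ at infinity, $r_*$ being the tortoise coordinate and $\Omega_H$ the horizon's angular velocity. The energy fluxes at infinity and at the horizon give, respectively~\cite{TP},
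\begin{equation}\label{flux}
1+Z=\frac{|C|^2}{256\,\omega^8}\left|\frac{B_{\rm ref}}{B_{\rm inc}}\right|^2,\qquad
Z=\frac{\kappa^5\,\Pi}{\omega^5}\left|\frac{B_{\rm tr}}{B_{\rm inc}}\right|^2,
\end{equation}
where $\Pi=-\sigma(1+\sigma^2)(4+\sigma^2)$. The Teukolsky-Starobinsky constant can be written, with $n=z(m-z)$, as
\begin{equation}\label{TS}
|C|^2=\lambda^2(\lambda+2)^2+8n\lambda(5\lambda+6)+144n^2+96\lambda z^2+144\omega^2\,.
\end{equation}
Thus $Z>0$ only in the super-radiant band $\sigma<0$, i.e.\ for
\begin{equation}\label{band}
j>\epsilon\kappa\,,
\end{equation}
which I assume from now on. In particular $m\ge1$, $\epsilon<m$ and $g>0$.

The separation constant is $\Lambda=E-2mz+z^2$, where $E$ is an eigenvalue of
\begin{equation}
\mathcal H=-\frac{d}{dx}(1-x^2)\frac{d}{dx}+\frac{m^2+4-4mx}{1-x^2}-z^2x^2-4zx
\end{equation}
on $-1<x<1$, with $E=l(l+1)$ at $z=0$. In particular, $E_*$ is the lowest eigenvalue for $m=2$, $z=1$. Three facts about this spectrum will be needed.

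The first is a lower bound, obtained by Barta's method~\cite{barta}. Let $l_0=\max(m,2)$, $m_0=\min(m,2)$ and $t=2z/(l_0+1)$. The function $\Theta=(1-x)^{|m-2|/2}(1+x)^{(m+2)/2}e^{tx}$ obeys
\[
\mathcal H\Theta/\Theta=l_0(l_0+1)-2m_0t-t^2-(z^2-t^2)x^2\ge l_0(l_0+1)-2m_0t-z^2\,.
\]
Integrating against the (positive) ground state shows that every eigenvalue is at least as large as the right-hand side. Hence, for all $l$,
\begin{align}
\Lambda&\ge6-\tfrac{10}{3}mz&&(m=1,2)\,,\label{L12}\\
\Lambda&\ge c_m\hat\jmath+\frac{m(m-3)}{m+1}\ge c_m\hat\jmath&&(m\ge3)\,,\label{L3}
\end{align}
where $c_m=m+4/(m+1)\ge4$, and
\begin{equation}\label{jhat}
\hat\jmath\equiv m-a\epsilon=j+(1-a)(m+\epsilon)\ge j+\kappa^2m/2\,.
\end{equation}

The second fact is an enclosure of $E_*$, which follows from Leaver's expansion~\cite{leaver}. For $m=2$, $z=1$ and $X>0$, consider the continued fraction
\[
r_k=\frac{2k}{k^2+9k+X-2(k+1)^2r_{k+1}}\,,\qquad k\ge1\,.
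\]
If $0\le r_{k+1}\le2/(k+6)$, then $0<r_k\le2/(k+5)$. Its truncations therefore converge monotonically to a solution obeying these bounds. The function $\Theta=(1+x)^2e^x\sum_{k\ge0}r_1\cdots r_k(1-x)^k$ is then regular and positive, and by substitution
\[
(3-X-\mathcal H)\Theta=(2r_1-X)(1+x)^2e^x\,.
\]
Integrating against the ground state, $3-X-E_*$ has the sign of $2r_1-X$. For $0.4562\le X\le0.4564$, starting from $0<r_7\le1/6$, one finds that $r_6,\dots,r_1$ lie respectively in $(0.132,0.162)$, $(0.164,0.171)$, $(0.1807,0.1823)$, $(0.1956,0.1960)$, $(0.2112,0.2114)$ and $(0.22813,0.22819)$. The sign is thus opposite at the two endpoints, and
\begin{equation}\label{Estar}
2.5436<E_*<2.5438\,,\qquad4.2062<\delta_*^2<4.2064\,.
\end{equation}
This gives the interval for $Z_*$ quoted above.

Finally, for $m=1,2$ and $0\le z\le1$,
\begin{equation}\label{chord}
E\ge6-\mu z\,,\qquad\mu\equiv6-E_*=\delta_*^2-\tfrac34\,.
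\end{equation}
For $m=1$ this follows from Eq.~\eqref{L12}. For $m=2$, the lowest eigenvalue is a minimum of Rayleigh quotients that are concave in $z$. It is therefore concave, and lies above its chord.

\section{The dual barrier}\label{dual}
The potential in Eq.~\eqref{teuk} is complex, but it becomes real in momentum space. This is Whiting's transformation~\cite{whiting}, which was used for quantitative mode stability in Refs.~\cite{SR,TdC}. I rederive it here because I need the exact amplitudes at all three singular points.

Let $\zeta=(r-1)/\kappa$ and $f=(\zeta-1)^{-i\sigma/2}(\zeta+1)^{-i(\epsilon-\tau)/2}R$. Then
\begin{equation}\label{feq}
(\zeta^2-1)(f''+p^2f)+2[(i\epsilon-1)\zeta+i\tau]f'+[2p(\epsilon-2i)\zeta-g-\lambda-3i\epsilon]f=0\,.
\end{equation}
Normalize the scattering solution so that $f\sim(\zeta-1)^{2-i\sigma}$ at the horizon. At infinity, $f$ is the sum of $f_r\zeta^3e^{ip\zeta}$ and $f_i\zeta^{-1-2i\epsilon}e^{-ip\zeta}$, each multiplied by an asymptotic series $1+O(1/\zeta)$. Since $|B_{\rm tr}|=1/(4\kappa^4)$, $|B_{\rm inc}|=\kappa|f_i|$ and $|B_{\rm ref}|=|f_r|/\kappa^3$, Eq.~\eqref{flux} becomes
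\begin{equation}\label{fluxf}
1+Z=\frac{|C|^2|f_r|^2}{256\,p^8|f_i|^2}\,,\qquad Z=\frac{\Pi}{16\,p^5|f_i|^2}\,.
\end{equation}

For ${\rm Im}\,x>0$, define $F(x)=\int_1^\infty e^{ip\zeta x}f\,d\zeta$. Because $f$ and $f'$ vanish at $\zeta=1$, Eq.~\eqref{feq} transforms without boundary terms into
\[
(x^2-1)F''+[(6-2i\epsilon)x-4-2i\epsilon]F'+[p^2(x^2-1)-g(x+1)+4-5i\epsilon-\lambda]F=0\,.
\]
Therefore $\psi=(x-1)^{-i\epsilon}(x+1)^2F$ satisfies
\begin{equation}\label{dualeq}
[(x^2-1)\psi']'+\left[p^2(x^2-1)-g(x+1)+\epsilon^2-\Lambda+\frac{2\epsilon^2}{x-1}+\frac{8}{x+1}\right]\psi=0\,,
\end{equation}
which is equivalent to the equation studied in Refs.~\cite{hatsuda,CTdC}. All solutions will be continued through the upper half plane, with arguments in $[0,\pi]$. As the coefficients are real, the flux $(x^2-1)\,{\rm Im}(\bar\psi\psi')$ takes constant values $H_1$, $H_2$, $H_3$ on the intervals $x>1$, $|x|<1$, $x<-1$.

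As $x\to i\infty$, Watson's lemma gives $\psi\sim\Gamma(3-i\sigma)(-ip)^{i\sigma-3}x^{i\tau-1}e^{ipx}$. Being recessive, $\psi$ keeps this form at both ends of the real axis~\cite{olver}. Hence
\begin{equation}\label{H13}
H_1=\frac{2\pi\Pi}{p^5(e^{-2\pi\sigma}-1)}\,,\qquad H_3=e^{-2\pi\tau}H_1\,.
\end{equation}
The singularities of $F$ come from the two waves at large $\zeta$. Subtracting their asymptotic series up to an integrable remainder, one finds $F={\rm const}+f_i\Gamma(-2i\epsilon)[-ip(x-1)]^{2i\epsilon}+o(1)$ as $x\to1$, and $F\sim6f_r[p(x+1)]^{-4}$ as $x\to-1$. Let us then write $\psi=A\psi_++B\psi_-$, where $\psi_\pm\sim(x-1)^{\pm i\epsilon}$ are the Frobenius solutions at $x=1$, and $\psi\sim D(x+1)^{-2}$ at $x=-1$. The amplitudes are
\begin{equation}\label{AD}
2\epsilon|A|^2=\frac{32\pi|f_i|^2}{1-e^{-4\pi\epsilon}}\,,\qquad|D|^2=\frac{36\,e^{2\pi\epsilon}|f_r|^2}{p^8}\,,
\end{equation}
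and the fluxes on the two sides of $x=1$ are
\begin{equation}\label{H12}
H_1=2\epsilon(|A|^2-|B|^2)\,,\qquad H_2=2\epsilon(e^{-2\pi\epsilon}|A|^2-e^{2\pi\epsilon}|B|^2)\,.
\end{equation}

On $x>1$, Eq.~\eqref{dualeq} thus describes ordinary tunneling, with transmission probability $\mathcal T=1-|B/A|^2\in(0,1]$. Equations~\eqref{fluxf}--\eqref{H12} give
\begin{equation}\label{ZT}
Z=\mathcal T\,\frac{e^{-2\pi\sigma}-1}{1-e^{-4\pi\epsilon}}\,,
\end{equation}
or equivalently $H_3-e^{2\pi\epsilon}H_1=4\epsilon\sinh(2\pi\epsilon)|A|^2Z$. From Eq.~\eqref{H12} one also has $e^{2\pi\epsilon}H_1-H_2=4\epsilon\sinh(2\pi\epsilon)|A|^2$. Adding the two, and using Eqs.~\eqref{fluxf} and \eqref{AD},
\begin{equation}\label{jump}
H_3-H_2=4\epsilon\sinh(2\pi\epsilon)|A|^2(1+Z)=\frac{\pi|C|^2|D|^2}{288}\,.
\end{equation}
In particular,
\begin{equation}\label{ZD}
\frac{Z}{1+Z}=\frac{H_3-e^{2\pi\epsilon}H_1}{H_3-H_2}<\frac{288\,H_3}{\pi|C|^2|D|^2}\,.
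\end{equation}

\section{The monodromy}\label{mono}
Let $2\cos2\pi\nu$ be the trace of the monodromy of Eq.~\eqref{dualeq} around a loop enclosing both $x=1$ and $x=-1$. The exponent $\nu$ plays the role of the renormalized angular momentum~\cite{MST,nasipak}. Its relevance to BH scattering is well known~\cite{castro,bonelli}, although it does not determine the amplitudes by itself. For real frequencies, however, it confines $Z$ to a narrow range, as I will now show.

At $x=-1$ there are solutions $\psi_r=(x+1)^2(1+\dots)$ and $\psi_s=(x+1)^{-2}(1+\dots)+L\psi_r\ln(x+1)$, with real series coefficients and real $L$. With $W(u,v)=(x^2-1)(uv'-u'v)$, one has $W(\psi_r,\psi_s)=8$ and $W(\psi_-,\psi_+)=4i\epsilon$. Writing $\psi=D\psi_s+D_1\psi_r$, the flux on $|x|<1$ is $8\,{\rm Im}(\bar D_1D)$. On $x<-1$ the logarithm shifts $D_1$ to $D_1+i\pi LD$, so that
\begin{equation}\label{jumpL}
H_3-H_2=-8\pi L|D|^2\,.
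\end{equation}
On $|x|<1$ the solutions $e^{\pm\pi\epsilon}\psi_\pm$ are complex conjugates, while $\psi_r$ is real. Hence $\psi_r=\alpha e^{\pi\epsilon}\psi_++\bar\alpha e^{-\pi\epsilon}\psi_-$ for some $\alpha\neq0$, and for any solution
\begin{equation}\label{DAB}
D=\tfrac18W(\psi_r,\psi)=\tfrac{i\epsilon}{2}\left(\bar\alpha e^{-\pi\epsilon}A-\alpha e^{\pi\epsilon}B\right).
\end{equation}

The monodromy around $x=1$ is $\psi_\pm\to e^{\mp2\pi\epsilon}\psi_\pm$, and that around $x=-1$ is $\psi\to\psi+2\pi iLD\psi_r$. By Eq.~\eqref{DAB}, the image of $\psi_r$ under the first has $D=-i\epsilon|\alpha|^2\sinh2\pi\epsilon$. The trace of the product therefore yields
\[
\cos2\pi\nu=\cosh2\pi\epsilon+\pi\epsilon L|\alpha|^2\sinh2\pi\epsilon\,.
\]
One can now insert Eq.~\eqref{DAB} into Eq.~\eqref{jumpL}, eliminate $L|\alpha|^2$, and compare with Eq.~\eqref{jump}. The result is the exact identity
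\begin{equation}\label{identity}
1+Z=\frac{\sinh^2\pi\epsilon+\sin^2\pi\nu}{\sinh^22\pi\epsilon}\,\left|e^{-\pi\epsilon}+\chi e^{\pi\epsilon}\right|^2,\qquad\chi\equiv-\frac{\alpha B}{\bar\alpha A}\,.
\end{equation}
Since $|\chi|^2=1-\mathcal T<1$, the last factor is smaller than $4\cosh^2\pi\epsilon$. With $\delta\equiv|{\rm Im}\,\nu|$, this gives
\begin{equation}\label{Znu}
Z<\frac{\sin^2\pi\nu}{\sinh^2\pi\epsilon}\le\frac{\cosh^2\pi\delta}{\sinh^2\pi\epsilon}\,.
\end{equation}

The advantage of Eq.~\eqref{Znu} is that $\delta$ can be estimated on a closed contour, with no matching at turning points. Suppose that Eq.~\eqref{dualeq} has been cast as
\begin{equation}\label{hill}
\ddot u+q\,u=0\,,\qquad q=\sum_kq_ky^k\,,
\end{equation}
where dots denote $y\,d/dy$ and $q_0$ is real. Suppose also that the circle $|y|^2=\rho$ winds once around $x=\pm1$, and that $u/\psi$ at most changes sign along it. On $y=\sqrt\rho\,e^{i\varphi}$ one has $\partial_\varphi^2u=qu$. For any $s>0$, the norm $s|u|^2+|\partial_\varphi u|^2/s$ then has logarithmic derivative at most $|s+q/s|$. For an eigensolution of the monodromy this norm is multiplied by $e^{4\pi\delta}$ in one turn. Averaging over $\varphi$, the Cauchy-Schwarz inequality and Parseval's identity give
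\[
4\delta^2\le\langle|s+q/s|^2\rangle=s^2+2q_0+\frac{q_0^2+S}{s^2}\,,\qquad S\equiv\sum_{k\ne0}|q_k|^2\rho^k\,.
\]
Optimizing over $s$ leaves $2\delta^2\le q_0+(q_0^2+S)^{1/2}$. Hence, for any $\delta_0>0$,
\begin{equation}\label{crit}
S\le4\delta_0^2(\delta_0^2-q_0)\quad\Longrightarrow\quad\delta\le\delta_0\,.
\end{equation}

\section{The low frequencies}\label{low}
At low frequencies it is simpler to use Eq.~\eqref{ZD}, which only involves the half line $x<-1$. With $y=-x-1$ and $u=\sqrt{y+2}\,\psi$, Eq.~\eqref{dualeq} becomes $\ddot u+qu=0$, where
\begin{gather}
q=P-4-U\,,\qquad P=p^2y^2+gy\,,\qquad U=\frac{by}{y+2}+\frac{2\beta y}{(y+2)^2}\,,\label{qleft}\\
\beta=\epsilon^2+\tfrac14\,,\qquad b=\Lambda+2g-\epsilon^2-\tfrac{15}4\,.\nonumber
\end{gather}
For $b\ge0$ the potential $U$ is repulsive, and one expects $|D|^2/H_3$ to be large. More precisely, I claim that for any $h>0$,
\begin{equation}\label{lowbound}
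b\ge0\,,\quad g\le h\,,\quad p^2\le\frac{h^2}{10}\quad\Longrightarrow\quad\frac{Z}{1+Z}<\frac{144\,h^4}{\pi|C|^2}\,.
\end{equation}

The proof uses a monotonic current, of the kind familiar from decay estimates on Kerr~\cite{DRSR,SRTdC}. For a real solution $v$ and any function $N$,
\[
J=N\dot v^2-\dot Nv\dot v+(\tfrac12\ddot N+qN)v^2\quad\text{obeys}\quad2\dot J=(\dddot N+4q\dot N+2\dot qN)\,v^2\,.
\]
With $Y=hy$, let us choose
\[
N=P^{-1/2}+\tfrac32P^{-3/2}+\tfrac72Y^{-3}+4Y^{-4}\,.
\]
The quantity $\gamma=\dot P/P$ lies in $[1,2]$, so $\dot N\le-N/2$. Since $U\ge0$ and $\dot U\le U$, the contribution $-4U\dot N-2\dot UN$ is non-negative. What remains is $\mathcal LN\equiv\dddot N+4(P-4)\dot N+2\dot PN$. Using $\dot\gamma=(\gamma-1)(2-\gamma)\ge0$, one finds
\[
P^k\mathcal LP^{-k}=k\gamma(16-k^2\gamma^2)+k\dot\gamma\,[(3k+2)\gamma-3]-(4k-2)\gamma P\,.
\]
The middle term is non-negative for $k\ge1/2$. Minimizing the others over $\gamma\in[1,2]$,
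\[
\mathcal L\left(P^{-1/2}+\tfrac32P^{-3/2}\right)\ge\tfrac{15}8P^{-1/2}+\tfrac{495}{16}P^{-3/2}\,.
\]
Similarly, $Y^k\mathcal LY^{-k}=k(16-k^2)-(4k-2)gy-(4k-4)p^2y^2$ gives
\[
\mathcal L\left(\tfrac72Y^{-3}+4Y^{-4}\right)\ge Y^{-3}\left(17.5-39.8\,Y-2.8\,Y^2\right).
\]
Add these inequalities, use $P\le Y+Y^2/10$, and set $t=Y/(10+Y)\in(0,1)$. Then
\[
(1-t)^2Y^3\mathcal LN\ge\Phi(t)\equiv\tfrac{75}{8}\sqrt{10}\;t^{3/2}(33-46t+33t^2)+17.5-433\,t+135.5\,t^2\,.
\]
The second derivative is $\Phi''=271+\frac{75}{32}\sqrt{10/t}\,(99-690t+1155t^2)$. The quadratic factor is positive for $t\le0.2$ and never below $-4.1$, so $\Phi$ is convex. At $t=0.144$ one has $\Phi>1.79$ and $0<\Phi'<3.6$. The tangent there is positive on $[0,1]$, and thus $\dot J\ge0$.

Now take $v\sim y^2$ as $y\to0$, so that $J(0)=64/h^4$. At large $y$, $v\sim v_\infty P^{-1/4}\cos(\int\!\sqrt P\,dy/y)$ and $J(\infty)=v_\infty^2$, whereas $u$ is a pure traveling wave with $|u|^2\sim H_3P^{-1/2}$. The constant $|v\dot u-\dot vu|$ equals $|v_\infty|\sqrt{H_3}$ at infinity and $4\sqrt2\,|D|$ at $y=0$. Hence $32|D|^2/H_3=J(\infty)\ge64/h^4$, and Eq.~\eqref{ZD} proves the claim \eqref{lowbound}.

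If moreover $|C|^2\ge80h^4$, then $Z/(1+Z)<1.8/\pi$, i.e.\ $Z<1.35<Z_*$. This settles two families of modes.

{\it Modes with $m\le2$ and $b\ge0$.} One can take $h=1$, because $g\le\epsilon(2-\epsilon)\le1$, and Eq.~\eqref{band} gives $p^2<\kappa^2(1-\kappa)/(1+\kappa)\le1/10$. If $mz\le1/2$, which is always true for $m=1$, Eq.~\eqref{L12} gives $\lambda\ge7/3$. If $m=2$ and $1/4\le z\le2/5$, then $\lambda\ge4/3$ and $n\ge7/16$. If $m=2$ and $z\ge2/5$, then $n\ge16/25$ and $\lambda\ge2/3$. (The last inequality follows from Eq.~\eqref{L12} for $z\le1/2$. For $z\ge1/2$, use $b\ge0$ and $\epsilon\ge2z$ to get $\lambda\ge7/4-8z+12z^2\ge3/4$.) In these three cases, the first three terms of Eq.~\eqref{TS} give $|C|^2>102$, $106$ and $90$.

{\it Modes with $m\ge3$ and $\epsilon\le8/7$.} Here $\hat\jmath\ge13/7$, and Eq.~\eqref{L3} gives $\Lambda\ge4\hat\jmath\ge52/7$. Hence $b>0$ and $\lambda\ge38\hat\jmath/13$. One can take $h=8\hat\jmath/7$, since $g=\epsilon j\le h$ and $p^2\le16/49<h^2/10$. Then $|C|^2\ge\lambda^2\Lambda^2\ge(152/13)^2(7/8)^4h^4>80h^4$.

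\section{The high frequencies}\label{high}
For the two remaining families I will use Eqs.~\eqref{Znu} and \eqref{crit}.

{\it Modes with $m\ge3$ and $\epsilon\ge8/7$.} The variables $x=(y+y^{-1})/2$ and $u=(x^2-1)^{1/4}\psi$ bring Eq.~\eqref{dualeq} into the form \eqref{hill}, with (for $|y|>1$)
\begin{gather*}
q=q_0+\frac{p^2}4(y^2+y^{-2})-\frac g2(y+y^{-1})+\sum_{k\ge1}w_ky^{-k}\,,\\
q_0=\epsilon^2-g-\Lambda-\tfrac14-\tfrac12p^2\,,\qquad w_k=4k\left[\epsilon^2+\tfrac1{16}-(-1)^k\tfrac{63}{16}\right].
\end{gather*}
With $\Sigma=\epsilon^2+4$, one has $w_1=4\Sigma$ and $|w_k|\le4k\Sigma\le2^{k+1}\Sigma$. For $\rho>4$ it follows that
\[
S\le\frac{p^4\rho^2}{16}+\frac{g^2\rho}4+\frac{16\Sigma^2}{\rho-4}+\frac{g^2}{4\rho}+\left[\frac{4\Sigma p^2+p^4/16}{\rho^2}-\frac{4\Sigma g}{\rho}\right].
\]
The bracket is negative, because $p^2\le\Sigma$ and, by Eq.~\eqref{band}, $p^2\le\kappa g/4$. Choosing $\rho=4+8\Sigma/g$ gives $p^2\rho/4\le\kappa(3\epsilon^2/4+2)$, and therefore
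\[
\frac{S}{4\epsilon^2}\le g+j\left(\frac4\epsilon+\frac{17j}{64}\right)+\kappa^2\left(\frac{3\epsilon}8+\frac1\epsilon\right)^2.
\]
The first parenthesis is at most $\frac72+\frac{17}{64}(m-\frac87)$. This is below $c_m$ at $m=3$, and grows more slowly than $c_m$. The second parenthesis is at most $(3m+7)/8\le2m/3$, so its square is below $c_mm/2$. By Eqs.~\eqref{L3} and \eqref{jhat}, $S/(4\epsilon^2)\le g+\Lambda\le\epsilon^2-q_0$. Thus $\delta\le\epsilon$, and $Z<\coth^2(8\pi/7)<1.01$.

{\it Modes with $m\le2$ and $b<0$.} This family contains the supremum, so the estimate must become exact as $a\to1$ and $\epsilon\to2$. I will show that
\begin{equation}\label{goal}
\delta\le\delta_*\epsilon/2\,.
\end{equation}
Equation~\eqref{L12} gives $b\ge9/4+g/3-8\epsilon^2/3$, so that $0.918<\epsilon<2$. Let $d=\delta_*^2/4$. By Eq.~\eqref{Estar}, $1.05<d<1.052$ and $3.45<\mu=4d-3/4<3.46$. Let also $g_1=\epsilon(2-\epsilon)$. Since $g_1-g\ge2\epsilon(1-a)\ge\epsilon\kappa^2$, one has $p^2\le\epsilon(g_1-g)/4$. Equation~\eqref{band} gives $p^2\le g^2/(4\epsilon^2)$, and multiplying the two,
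\begin{equation}\label{p4}
p^4\le\frac{g^2(g_1-g)}{16\epsilon}\,.
\end{equation}

For $|y|>2$, the potential \eqref{qleft} has the expansion
\[
q=p^2y^2+gy+q_0+\sum_{k\ge1}(\beta k-b)(-2/y)^k\,,\qquad q_0=-4-b=2\epsilon^2-z^2-E-\tfrac14-g\,.
\]
Since $z\le\epsilon/2<1$ and $\mu z-z^2$ increases on $[0,1]$, Eq.~\eqref{chord} implies
\[
q_0\le Q-g\,,\qquad Q\equiv\tfrac74\epsilon^2+\tfrac12\mu\epsilon-\tfrac{25}4\,.
\]
Define $T=Q+4+\beta=\frac{11}4\epsilon^2+\frac12\mu\epsilon-2$. In our range $0.58\,T-\beta\ge0.595\epsilon^2+\epsilon-1.41>0$, whence
\[
0<\beta k-b\le T+(k-1)\beta\le(1.58)^{k-1}T\,.
\]
As $4(1.58)^2<10$, the choice $\rho=10+2T/g$ yields
\[
S\le p^4\rho^2+g^2\rho+\frac{4T^2}{\rho-10}=p^4\rho^2+g(10g+4T)\,.
\]
Moreover $g\rho\le10g_1+2T=(20+\mu)\epsilon-4.5\epsilon^2-4<15\epsilon$, because $4.5\epsilon^2+4>8.48\epsilon$. Equation~\eqref{p4} then gives
\begin{equation}\label{Sfinal}
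S\le14.1\,\epsilon\,(g_1-g)+(10g_1+4T)\,g\,.
\end{equation}

On the other hand, $d\epsilon^2-Q=(2-\epsilon)[(\frac74-d)\epsilon+\frac{25}8]$. With $\delta_0^2=d\epsilon^2$, one thus has
\begin{equation}\label{Rfinal}
4\delta_0^2(\delta_0^2-q_0)\ge V(g_1-g)+(V+4d\epsilon^2)\,g\,,\qquad V\equiv d(7-4d)\epsilon^2+\tfrac{25}2d\epsilon\,.
\end{equation}
It suffices to compare the coefficients in Eqs.~\eqref{Sfinal} and \eqref{Rfinal}. First, $V>2.9\epsilon^2+13.1\epsilon>14.1\epsilon$. Second,
\begin{align*}
V+4d\epsilon^2-10g_1-4T&=[d(11-4d)-1]\epsilon^2-(18.5-4.5d)\epsilon+8\\
&\ge6.14\epsilon^2-13.78\epsilon+8>0\,,
\end{align*}
as the discriminant is negative. The criterion \eqref{crit} is met, and Eq.~\eqref{goal} follows.

Finally, $\cosh(\pi\sqrt d\,\epsilon)/\sinh\pi\epsilon$ increases for $\epsilon\ge0.9$, because $\sqrt d\,\tanh^2(0.9\pi)>1$. Its square equals $Z_*$ at $\epsilon=2$, so Eq.~\eqref{Znu} gives $Z<Z_*$. The four families exhaust the super-radiant band, and the inequality in Eq.~\eqref{main} is proven.

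\section{The extremal limit}\label{ext}
For an extremal BH, $Z$ is known to oscillate in $\ln(m\Omega_H-\omega)$ just below the threshold~\cite{SC,TP,CLM}, and $Z_*$ is the height of the peaks in the asymptotic formula of Ref.~\cite{SC} for $l=m=2$. Let us check directly from Eq.~\eqref{identity} that subextremal BHs come arbitrarily close to it.

Take $l=m=2$, $\epsilon=2-\eta$ and $\kappa=\eta^2$, with $\eta\to0^+$. Then $g\sim2\eta$, $p/g\to0$ and $\sigma\to-\infty$. Since $Z$ is bounded, Eq.~\eqref{ZT} implies $\mathcal T\to0$, i.e.\ $|\chi|\to1$. At fixed $x$, Eq.~\eqref{dualeq} tends to an equation with a regular singular point at infinity, whose solutions behave as $x^{-1/2\pm i\delta_*}$. The monodromy along a fixed loop is continuous in the parameters, so $\sin^2\pi\nu\to\cosh^2\pi\delta_*$.

It remains to follow the phase of $\chi$. For $y\ge1$, the potential \eqref{qleft} is $q=\delta_*^2+P+O(\eta)+O(1/y)$. The Liouville-Green approximation to $u$ based on $P$ has relative error $O((gy)^{-1/2})$ at large $gy$, uniformly in $\eta$~\cite{olver}. Suitably normalized, $u$ therefore converges at fixed $gy$ to the Hankel function $H^{(2)}_{2i\delta_*}(2\sqrt{gy})$. At small argument this behaves as $k_+(gy)^{i\delta_*}+k_-(gy)^{-i\delta_*}$, with $k_\pm\ne0$. Between $y=y_0$ and $y=1/(gy_0)$ one has $\int|q-\delta_*^2|\,dy/y=O(1/y_0)+o(1)$. Varying the constants across this region, and letting first $\eta\to0$ and then $y_0\to\infty$, one obtains at fixed $y$
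\[
u=k_+g^{i\delta_*}u_++k_-g^{-i\delta_*}u_-+o(1)\,,
\]
and likewise for $\dot u$. Here $u_\pm\sim y^{\pm i\delta_*}$ solve the limiting equation.

Since $\psi_\pm$ and $\alpha$ also converge, $\chi$ is asymptotic to a fixed M\"obius function of $g^{2i\delta_*}$, which runs around the unit circle infinitely many times. Because $|\chi|\to1$, this function maps the unit circle into itself, and hence onto itself. There is thus a sequence $\eta\to0$ along which $\chi\to1$. Along it Eq.~\eqref{identity} gives $Z\to Z_*$, which completes the proof of Eq.~\eqref{main}.

\section{The post-ringdown}\label{post}
Consider now the model of Refs.~\cite{maggio,review}, in which the exterior is Kerr and the horizon is replaced by a mirror deep inside the potential barrier. A wave traveling outward from the mirror is reflected by the barrier with squared amplitude $1+Z$~\cite{maggio}. The mirror then absorbs a fraction $\mathcal A$ of the flux, and the process repeats, emitting one echo per round trip~\cite{mark}. In each mode, the energy spectrum of an echo is that of the previous one times $(1-\mathcal A)(1+Z)$, and the instability is quenched when this gain is below one.

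By Eq.~\eqref{main}, the critical absorption is
\begin{equation}
\mathcal A_*=\frac{Z_*}{1+Z_*}=\frac{\cosh^2\pi\delta_*}{\cosh^2\pi\delta_*+\sinh^22\pi}\,,\qquad0.5792<\mathcal A_*<0.5794\,.
\end{equation}
Indeed, suppose that the absorption, which may depend on $(\omega,l,m)$, is never below some $\mathcal A_0>\mathcal A_*$. The total energy of the echoes then decreases at least geometrically, with ratio $(1-\mathcal A_0)(1+Z_*)<1$, for any subextremal spin and any first echo of finite energy. For $\mathcal A_0=60\%$ the ratio is below $0.951$, which proves that the value quoted in Refs.~\cite{maggio,review} suffices. Conversely, for any constant $\mathcal A<\mathcal A_*$, Sec.~\ref{ext} provides a spin $a<M$ and (by continuity) a band of $l=m=2$ frequencies in which the echoes grow geometrically.

Note that these statements about echoes inherit the assumptions of the mirror model, while Eq.~\eqref{main} is a property of linearized General Relativity alone. Note also that the bound is optimal only when all spins are allowed. The smaller thresholds found at moderate spin, e.g.\ 6\% for $a\lesssim0.9M$~\cite{maggio}, remain numerical.

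\section{Conclusions}
In this note, I have shown that the super-radiant amplification of GWs by subextremal Kerr BHs has the least upper bound $Z_*\approx1.377$, over all spins, frequencies and multipoles. The proof combines Whiting's transformation, which turns super-radiance into ordinary tunneling; an exact identity that bounds the amplification by $\sin^2\pi\nu/\sinh^2(2\pi M\omega)$; an estimate of $\nu$ on a closed contour; and a monotonic current at low frequencies. As a consequence, no higher multipole or narrow frequency window can revive the ergoregion instability of a mirror that absorbs more than $\mathcal A_*\approx57.9\%$ of the incident radiation, while no smaller absorption is sufficient at every spin.

\end{document}
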